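# Polynomial-Time Approximation for Capacitated and Matroid Sum-of-Radii Clustering

Claude

*Autonomous unpublished manuscript*

## Abstract

Inamdar and Varadarajan [15] studied sum-of-radii clustering under two constraints: capacities on the clusters, and a matroid on the centers. Their constant-factor algorithms, and the later improvements, take time exponential in the number $k$ of centers. Whether polynomial time suffices has been open for both problems.

We settle the matroid problem. Its polynomial-time approximability is $\Theta(\log k)$ unless P = NP, and the lower bound already holds for partition matroids. For arbitrary hard capacities $u_i$, we give a polynomial-time $O(\epsilon^{-6})$-approximation that opens at most $k$ centers and assigns at most $\lceil(1+\epsilon)u_i\rceil$ points to center $i$. For uniform capacities, we can instead respect the capacities and open $(1+\epsilon)k$ centers. To our knowledge, these are the first polynomial-time constant factors for capacitated sum-of-radii, even with such relaxations. The version with no relaxation remains open. Both algorithms merge clusters into superclusters, as does the analysis of Bagheri Nezhad, Bandyapadhyay and Chen [1].

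## 1 Introduction

In *sum-of-radii* clustering, a finite metric space must be covered by at most $k$ balls of minimum total radius. Charikar and Panigrahy [7] gave a polynomial-time 3.504-approximation, and Buchem et al. [3] improved the factor to $3+\epsilon$.

Constraints make the problem much less well understood. In the *capacitated* version, each center can serve only a prescribed number of points. Inamdar and Varadarajan [15] obtained a constant factor for uniform capacities in time $f(k)\,n^{O(1)}$, that is, in FPT time. Bandyapadhyay, Lochet and Saurabh [2] extended this to non-uniform capacities. After further progress [11, 16], a recent preprint [5] reaches $5+\epsilon$ in general and $3+\epsilon$ for uniform capacities, again in FPT time.

In the *matroid* version, the centers must be independent in a given matroid. This includes fair center selection, where each demographic group has a quota of centers. Here too, the known constant factors need FPT time [8, 15].

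A polynomial-time constant factor is known for a different constraint. Bagheri Nezhad, Bandyapadhyay and Chen [1] obtained one when every cluster must be balanced between two colors. They list the following two questions as open. The first is also Question 1 of [2].

> **Question 1:** Can capacitated sum-of-radii be approximated within a constant factor in polynomial time?

> **Question 2:** Can matroid sum-of-radii be approximated within a constant factor in polynomial time?

| Constraint | Factor | Relaxation | Time | Reference |
|---|---|---|---|---|
| None | $3+\epsilon$ | none | Poly | [3] |
| Two-color balance | $144+\epsilon$ | none | Poly | [1] |
| Uniform capacities | $3+\epsilon$ | none | FPT | [5] |
| Arbitrary capacities | $5+\epsilon$ | none | FPT | [5] |
| Matroid | $3+\epsilon$ | none | FPT | [8] |
| Arbitrary capacities | $O(\epsilon^{-6})$ | loads $\lceil(1+\epsilon)u_i\rceil$ | **Poly** | **Theorem 1** |
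| Uniform capacities | $O(\epsilon^{-6})$ | $(1+\epsilon)k$ centers | **Poly** | **Corollary 1** |
| Matroid | $\Theta(\log k)$, tight | none | **Poly** | **Theorem 2** |

### 1.1 Our Contributions and Techniques

Our first theorem answers Question 1 positively up to a small overload. It does not answer the question for exact capacities.

**Theorem 1.** *For every fixed $\epsilon\in(0,1)$, there is a randomized algorithm for sum-of-radii with arbitrary hard capacities that runs in expected polynomial time and always returns a clustering with the following properties. It has at most $k$ centers, center $i$ serves at most $\lceil(1+\epsilon)u_i\rceil$ clients, and the cost is $O(\epsilon^{-6})\cdot\mathrm{OPT}$.*

Here OPT is the optimum with the original capacities. The exponent of the running time is $O(\epsilon^{-2})$.

**Corollary 1.** *If the capacities are uniform and every client may be a center, the same factor and running time can be achieved with no overload and at most $(1+\epsilon)k$ centers.*

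**Our approach.** The analysis in [1] merges optimal clusters that are linked by the algorithm's edges into *superclusters*. The diameter of a supercluster is then bounded along a single chain of clusters, however many have been merged. We borrow the term, and form superclusters from the clusters of a fractional solution.

We first extract groups of nearby facilities, each of fractional mass about $4/\epsilon$. A small overload saves two centers in every group. We stop at a distance scale where the groups are still affordable, but their savings already pay for all balls of larger radius. The remaining mass is sparse at this scale. Chains of small fractional clusters must therefore be short, and each supercluster has small diameter and constant mass (**Lemma 1**). This lets us enumerate its local solutions and add them to the linear program (**Lemma 2**).

**Proof of Lemma 3.** What remains are large balls that are opened to a tiny extent. They occur at many scales, and a facility may carry several of them. We round them in stages (**Lemma 4**). Each stage halves both the expected fractional cost and the capacity that the next stage needs, so no logarithm is lost. Such balls may also save a small fraction of a center in each of many superclusters. A greedy step recovers the total saving (**Lemma 5**).

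Our second theorem answers Question 2 negatively and gives the right order of growth.

**Theorem 2.** *Matroid sum-of-radii with a matroid of rank $k$ has a deterministic polynomial-time $(2\ln k+10)$-approximation. Unless P = NP, it has no polynomial-time $o(\log k)$-approximation, even for partition matroids and metrics with two nonzero distances.*

This algorithm maintains superclusters explicitly. It merges them until they have an independent system of representatives.

### 1.2 Related Work

FPT algorithms for other versions of sum-of-radii appear in [12, 13, 14]. For capacitated $k$-median, constant factors with overload $1+\epsilon$ were obtained by Byrka, Rybicki and Uniyal [4] and by Demirci and Li [9]. Their costs are sums over clients, whereas here one radius pays for a whole cluster.

We borrow several tools. Generating constraints only when a rounding procedure needs them goes back to Carr et al. [6]. Configuration constraints for facility sets of constant mass, including an "overflow" configuration, are due to Li [18] and are used in [4, 9]. Lemma 4 uses the filtering of Lin and Vitter [19] and the radius tripling of [7]. The greedy rule in Section 4 is in the style of Klein and Ravi [17].

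**Organization.** Section 2 fixes notation. Sections 3 and 4 prove Theorems 1 and 2. Section 5 lists open questions.

## 2 Preliminaries

In *capacitated sum-of-radii*, we are given facilities $F$ and clients $C$, possibly overlapping, in a metric $d$ on $n$ points. We are also given positive integer capacities $u_i$ for $i\in F$ and an integer $k$. A solution opens at most $k$ distinct facilities, gives each a radius $r_i$, and assigns every client to an open facility $i$ within distance $r_i$. At most $u_i$ clients may be assigned to $i$. The cost is $\sum_i r_i$.

In *matroid sum-of-radii*, we are given a finite metric space and an independence oracle for a matroid of rank $k\ge1$ on its points. A solution covers all points by balls whose centers form an independent set. The cost is again the total radius.

For $F'\subseteq F$ and real $m\ge0$, put
$$\mathrm{cap}_{F'}(m)=\max\Big\{\sum_{i\in F'}u_iz_i : z\in[0,1]^{F'},\ \sum_i z_i\le m\Big\}.$$

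**Observation 1.** *The function $\mathrm{cap}_{F'}$ is concave, nondecreasing and zero at zero. At an integer $m\le|F'|$, it equals the sum of the $m$ largest capacities in $F'$.*

The next observation follows from the integrality of maximum flows.

**Observation 2.** *Fix the open facilities and their radii. If the clients have a fractional assignment with loads at most $L_i$, then an integral assignment with loads at most $\lceil L_i\rceil$ can be found in polynomial time.*

## 3 The Algorithm for Capacitated Sum-of-Radii Clustering

We assume that $1/\epsilon$ is an integer of size at least 100, and prove Theorem 1 with overload $1+65\epsilon$. Rescaling $\epsilon$ gives the stated form. Put
$$q=4/\epsilon,\qquad Q=4/\epsilon^2,\qquad \Gamma=(2c_0+43)/\epsilon^4,$$
where $c_0$ is the absolute constant of Lemma 3.

The case $\mathrm{OPT}=0$ is recognized and solved by opening the largest facilities at each client location. Otherwise we try all budgets $B$ that equal the least positive distance times a power of two, up to $2n$ times the diameter. We keep the best output, so we may assume $\mathrm{OPT}\le B\le2\,\mathrm{OPT}$.

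A *ball* is a pair $b=(i,r)$ with $i\in F$ and $r=d(i,j)\le B$ for some client $j$. We write $r_b=r$ and $u_b=u_i$, and we write $j\in b$ if $d(i,j)\le r$.

> **The basic LP.** The variables are $x_b\ge0$ and $y_{bj}\ge0$, where $y_{bj}=0$ for $j\notin b$. Let $x(i)$ be the sum of $x_b$ over the balls at $i$. The constraints are
> $$\sum_b x_b\le k,\qquad \sum_b r_bx_b\le B,\qquad x(i)\le1,$$
> $$\sum_b y_{bj}=1,\qquad y_{bj}\le x_b,\qquad \sum_j y_{bj}\le u_bx_b .$$

The *mass* of a set of balls or facilities is its total $x$-value. The *share* of client $j$ on a set of balls is the sum of $y_{bj}$ over that set. Every solution $(x,y)$ determines the following objects, with ties broken in a fixed way.

**Groups.** Find the least $t$ such that the ungrouped facilities within distance $t$ of some point have mass at least $q$. Make an inclusion-minimal subset of them with mass at least $q$ a *group*, and repeat. Each group has mass in $[q,q+1)$. Let $t_1\le t_2\le\cdots$ be the values found, continued by $\infty$ when no group can be formed.

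Let $g$ be the largest index with $t_g\le\Gamma B/g$, or $0$ if there is none. Keep the first $g$ groups and dissolve the others. Put
$$\Delta=\frac{\Gamma B}{g+1},\qquad \rho=\frac{\Delta}{5Q+1}.$$

**Pools and ball types.** Let $s_i$ be the largest $r$ such that the balls at $i$ of radius at least $r$ have mass at least $\epsilon^2$. Put $s_i=0$ if $x(i)<\epsilon^2$.

A *pool* is either a group or a singleton $\{i\}$ with $i$ ungrouped and $s_i>\rho$. A pool $P$ has *capacity* $U_P=\sum_{i\in P}u_i\,x(i)$ and *radius* $6\Delta+\max_{i\in P}s_i$.

A ball $(i,r)$ is *rare* if $r>\max\{s_i,\rho\}$. Any other ball is a *pool ball* if its center lies in a pool, and is *local* otherwise.

**Observation 3.**

1. *Every group has diameter at most $4\Delta$.*
2. *The ungrouped facilities within distance $\Delta$ of any point have mass less than $q$.*
3. *Local balls have radius at most $\rho$. The rare balls at any one facility have mass less than $\epsilon^2$.*
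4. *We have $\sum_i s_i\le B/\epsilon^2$. The number $n_1$ of singleton pools is at most $21B/(\epsilon^4\Delta)$.*

*Proof.* If $g\ge1$, then $t_g\le\Gamma B/g\le2\Delta$. The choice of $g$ also gives $t_{g+1}>\Delta$. This proves the first two claims. The third is immediate from the definitions. The balls at $i$ contribute at least $\epsilon^2s_i$ to $\sum_b r_bx_b$, so $\sum_i s_i\le B/\epsilon^2$. Hence $n_1\le B/(\epsilon^2\rho)$, and $5Q+1\le21/\epsilon^2$. ∎

**Superclusters.** A client is *anchored* if its share on local balls is at least $\epsilon$. Link two anchored clients if their distance is at most $2\rho$. The connected components are the *superclusters*. For a supercluster $X$, let $\mathcal B_X$ be the set of local balls that contain a client of $X$, and let $F_X$ be the set of their centers.

**Lemma 1.** *The sets $F_X$ are pairwise disjoint. Every point of $X\cup F_X$ is within distance $\Delta$ of every client of $X$, and $x(\mathcal B_X)<q$.*

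**Options.** An *option* for $X$ is a set $\sigma\subseteq\mathcal B_X$ of at most $Q$ balls with distinct centers. Let $r(\sigma)$ be their total radius. The *leftover* $\ell_\sigma$ is $|X|$ minus the largest number of clients of $X$ that these balls can serve within their capacities.

A *pair* for $X$ is either $(\sigma,\emptyset)$ with $\ell_\sigma=0$, or $(\sigma,b)$ with $\ell_\sigma>0$ and $b$ a non-local ball that meets $X$. We call $(x,y)$ *consistent* if every supercluster $X$ has a probability distribution $\lambda$ on its pairs and an extra symbol $\bot$ such that
$$Q\lambda(\bot)+\sum_{\sigma,b}|\sigma|\,\lambda(\sigma,b)\le x(\mathcal B_X),\qquad \sum_{\sigma,b}r(\sigma)\,\lambda(\sigma,b)\le\sum_{b\in\mathcal B_X}r_bx_b, \tag{1}$$
and, for every non-local ball $b$,
$$\sum_\sigma\lambda(\sigma,b)\le x_b,\qquad \sum_\sigma\ell_\sigma\,\lambda(\sigma,b)\le\sum_{j\in X}y_{bj}. \tag{2}$$

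**Lemma 2.** *A consistent solution of the basic LP, together with its distributions, can be found in polynomial time.*

Next we replace the rare balls by a few integrally opened facilities, called *helpers*. A *server* is a pool or a helper. It *reaches* a client if each of its facilities is within the server's radius of that client. A helper may also lie in a pool or in some $F_X$, and we account for these roles separately.

**Lemma 3.** *There is an absolute constant $c_0$, independent of $\Gamma$, for which the following holds. From a consistent solution, one can compute in expected polynomial time*

- *a set $H$ of helpers with radii,*
- *a fractional assignment of the unanchored clients to servers that reach them, and*
- *for each supercluster $X$, a distribution on* choices*, where a choice is an option $\sigma$ together with, if $\ell_\sigma>0$, a server that reaches all of $X$ and receives load $\ell_\sigma$.*

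*These satisfy the following bounds, with expectations taken over the choices.*

*(a) The expected total load is at most $U_P/(1-2\epsilon)$ on each pool $P$, and at most $61\epsilon u_i$ on each helper $i$.*

*(b) We have $\sum_X\mathbb E|\sigma|\le k-qg$ and $\sum_X\mathbb E\,r(\sigma)\le6B$.*

*(c) Every helper has radius at least $\Delta$, and these radii sum to at most $c_0B/\epsilon^4$.*

> **The Algorithm.**
>
> **1.** Compute a consistent solution by Lemma 2, and apply Lemma 3.
>
> **2.** Treat the probabilities of the choices as variables. Minimize $\sum_X\mathbb E|\sigma|$ subject to the load bounds (a) and $\sum_X\mathbb E\,r(\sigma)\le6B$. Take an optimal vertex. Call $X$ *split* if at least two of its choices have positive probability.
>
> **3.** If $X$ is not split, open its option. If $X$ is split, open the $\lceil\mathbb E|\sigma|\rceil$ largest facilities of $F_X$ with radius $\Delta$. Open the $q-2$ largest facilities of each group, all singleton pools and all helpers, each with the radius of its server. A facility with two roles gets the larger radius.
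>
> **4.** Assign the clients by a maximum flow with capacities $\lceil(1+65\epsilon)u_i\rceil$.

We first deduce the theorem from the three lemmas.

*Proof of Theorem 1.* By Observation 3 and Lemma 3(c),
$$2(n_1+|H|)\le\frac{(42+2c_0)B}{\epsilon^4\Delta}<g+1 .$$
The left side is an integer, so $2(n_1+|H|)\le g$.

Let $p=g+n_1+|H|$ be the number of servers. Apart from nonnegativity, the LP in Step 2 has one equation per supercluster and $p+1$ further constraints. At a vertex, at most $p+1$ superclusters are therefore split.

*Number of centers.* Rounding up adds less than one center for each split supercluster. The superclusters thus open fewer than $k-qg+p+1$ facilities. The total number of open facilities is less than
$$k-qg+p+1+(q-2)g+n_1+|H|=k+1-g+2(n_1+|H|)\le k+1 .$$

*Loads.* Let $X$ be split. By Lemma 1, the facilities opened for $X$ reach all of it. By Observation 1, their capacity is at least
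$$\mathrm{cap}_{F_X}(\mathbb E|\sigma|)\ge\mathbb E\,\mathrm{cap}_{F_X}(|\sigma|)\ge|X|-\mathbb E\,\ell_\sigma .$$
So every supercluster, split or not, can be served fractionally by its own facilities without overload, together with the expected loads that it places on servers.

The open facilities of a group $P$ have capacity
$$\mathrm{cap}_P(q-2)\ge\frac{q-2}{q+1}\,\mathrm{cap}_P(q+1)\ge(1-\epsilon)U_P .$$
A singleton pool $\{i\}$ has $u_i\ge U_{\{i\}}$. Divide the load of each pool among its open facilities in proportion to their capacities. Each receives at most $u_i/((1-\epsilon)(1-2\epsilon))\le(1+4\epsilon)u_i$.

The pools and the sets $F_X$ are pairwise disjoint, and the helper role adds at most $61\epsilon u_i$. Step 4 therefore succeeds by Observation 2.

*Cost.* The superclusters that are not split cost at most $6B$. The split ones cost at most $(p+1)Q\Delta\le2Q\Gamma B$. There are at most $2g$ pools, and each opens at most $q$ facilities, so the pools cost at most $q(B/\epsilon^2+12\Gamma B)$. Together with the helpers, the total is $O(B/\epsilon^6)$. ∎

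*Proof of Corollary 1.* Start from the fractional assignment above, and temporarily allow copies of facilities. Give each helper and each singleton pool one extra copy. The copy takes the facility's helper load and, for a singleton pool, its excess pool load. This is at most $65\epsilon u_i\le u_i$.

The excess pool load in a group is at most $4\epsilon q=16$ times the common capacity, so 16 copies of one of its facilities absorb it. We have added at most $17g\le17k/q\le5\epsilon k$ copies and increased the cost by a constant factor. Observation 2 now gives an integral assignment with no overload.

Finally, move the center of each cluster to one of its own clients. This makes the centers distinct and at most doubles the radii. ∎

### 3.1 Proof of Lemma 1

Two clients in local balls with a common center are within distance $2\rho$. Hence the sets $F_X$ are disjoint.

Suppose that $j,j'\in X$ and $d(j,j')>5Q\rho$. They are joined by a chain of anchored clients with steps of length at most $2\rho$. For each $a=0,\dots,Q-1$, this chain contains a client $j_a$ with
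$$5a\rho\le d(j,j_a)\le(5a+2)\rho .$$
These $Q$ clients are pairwise at least $3\rho$ apart. Since $j_a$ is anchored and $y_{bj_a}\le x_b$, the ungrouped facilities within distance $\rho$ of $j_a$ have mass at least $\epsilon$. The $Q$ facility sets are disjoint, lie within distance $\Delta$ of $j$, and have total mass at least $Q\epsilon=q$. This contradicts Observation 3.

So $X$ has diameter at most $5Q\rho$, and each facility of $F_X$ is within $(5Q+1)\rho=\Delta$ of every client of $X$. Observation 3 then gives $x(\mathcal B_X)<q$. ∎

### 3.2 Proof of Lemma 2

Fix a solution of the basic LP and one of its superclusters $X$. Freeze $X$, $\mathcal B_X$ and the set of non-local balls. Then (1) and (2) form a linear system in $\lambda$ of size $n^{O(Q)}$, whose right-hand side is linear in $(x,y)$.

We claim that this frozen system is feasible for every integral solution of cost at most $B$. Let $\sigma$ be the set of balls of that solution in $\mathcal B_X$.

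- If $|\sigma|>Q$, put $\lambda(\bot)=1$.
- If $|\sigma|\le Q$ and $\ell_\sigma=0$, put $\lambda(\sigma,\emptyset)=1$.
- Otherwise, non-local balls serve some number $\ell'\ge\ell_\sigma>0$ of the clients of $X$. Put $\lambda(\sigma,b)=\frac1{\ell'}\sum_{j\in X}y_{bj}$.

In each case (1) and (2) hold.

Now run the ellipsoid method. At the current point, test the basic LP, construct the superclusters, and solve their systems. If some system is infeasible, Farkas' lemma gives a linear inequality that the current point violates and every integral solution of cost at most $B$ satisfies. The coefficient matrix depends only on the frozen sets, so an extreme certificate has bit length polynomial in the input.

An integral solution of cost at most $B$ exists, so the generated inequalities never become infeasible. After polynomially many iterations, the method must reach a point that passes all tests. ∎

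### 3.3 Proof of Lemma 3

We need a rounding lemma for weighted demand points. Consider finitely many balls of positive radius centered at facilities, and points $j$ with demands $a_j>0$. A *$(\mu,\gamma)$-cover* consists of nonnegative numbers $\tilde x_b$ and $\tilde y_{bj}$, with $\tilde y_{bj}=0$ for $j\notin b$, such that
$$\sum_b\tilde y_{bj}=1,\qquad \tilde y_{bj}\le\tilde x_b,\qquad \sum_{b\text{ at }i}\tilde x_b\le\mu,\qquad \sum_j a_j\tilde y_{bj}\le\gamma u_b\tilde x_b .$$
Its cost is $c(\tilde x)=\sum_b r_b\tilde x_b$.

**Lemma 4.** *Given a $(1,\gamma)$-cover, one can find in expected polynomial time facilities with total radius at most $528\,c(\tilde x)$, and a fractional assignment of all demand to them with loads at most $60\gamma u_i$. Each radius is at least the smallest radius in the cover.*

Consider the distribution $\lambda$ of a supercluster $X$. Order the pairs $(\sigma,b)$ with $b$ rare by decreasing leftover. Call the first $\epsilon$ units of their probability *wild*, cutting one pair into two copies if necessary. If their total probability is at most $\epsilon$, all of them are wild. Every pair that is not wild is *tame*.

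By (1) and Lemma 1, $\lambda(\bot)<q/Q=\epsilon$. The tame pairs therefore have probability at least $1-2\epsilon$. Let $\bar\lambda$ be $\lambda$ conditioned on them.

**Serving the tame pairs and the unanchored clients.** We build a cover from the rare balls. Increase each radius $r_b$ to $r_b+\Delta$, which is at most $(5Q+2)r_b$, and put $\tilde x_b=x_b/\epsilon^2$. There are two kinds of demand points.

- Each unanchored client with share at least $\epsilon$ on rare balls has demand 1. Its $\tilde y$-values are its $y$-values on rare balls, normalized to sum to 1.
- Each supercluster $X$ that has a tame pair of positive probability with a rare ball gives one demand point, placed at any client of $X$. Its demand $a_X$ is the least leftover among its wild pairs. Its value $\tilde y_{bX}$ is $1/\epsilon$ times the probability of its wild pairs with ball $b$.

By Lemma 1, each demand point lies in the enlarged balls that it uses. The basic LP and (2) give $\tilde y_{bj}\le x_b/\epsilon\le\tilde x_b$. They also bound the weighted load of $b$ by
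$$\frac1\epsilon\sum_{j\in C}y_{bj}\le\frac{u_bx_b}{\epsilon}=\epsilon u_b\tilde x_b .$$
By Observation 3, this is a $(1,\epsilon)$-cover, and its cost is $O(B/\epsilon^4)$. Apply Lemma 4, add $\Delta$ to each resulting radius, and make these facilities helpers. Adding $\Delta$ at most doubles each radius.

A tame pair with a rare ball has leftover at most $a_X$. We divide its probability among the helpers that serve the demand point of $X$, in the proportions given by Lemma 4. Each helper then has load at most $60\epsilon u_i$.

A tame pair with a pool ball takes the pool of that ball as its server. Each remaining unanchored client has share at least $1-2\epsilon$ on pool balls, and we assign it to the pools in proportion to that share. The pools reach these clients and superclusters by Observation 3 and Lemma 1. By (2), the load of a pool $P$ is at most
$$\frac1{1-2\epsilon}\sum_{b\text{ centered in }P}\ \sum_{j\in C}y_{bj}\le\frac{U_P}{1-2\epsilon}.$$

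**Compensating for the wild pairs.** Conditioning on the tame pairs may increase the expected number of centers. Let $m_X\le Q$ be the expectation of $|\sigma|$ under $\bar\lambda$. The *gain* of a wild pair $(\sigma,b)$ of $X$ is $\max\{0,m_X-|\sigma|\}$. Let $G_X$ be the $\lambda$-weighted sum of these gains, and put $G=\sum_XG_X$. By (1),
$$m_X=\sum_{\text{tame}}|\sigma|\,\lambda(\sigma,b)+m_X\lambda(\bot)+\sum_{\text{wild}}m_X\,\lambda(\sigma,b)\le x(\mathcal B_X)+G_X . \tag{3}$$

**Lemma 5.** *One can compute in polynomial time rare balls with distinct centers and total radius at most $(4/\epsilon+1)B$, and weights $\lambda'\ge0$ on the wild pairs of positive gain that use these balls, such that:*

1. *the weights in each supercluster sum to at most 1;*
2. *the weighted leftover on each selected ball $b$ is at most $\epsilon u_b$;*
3. *the total weighted gain is $G$;*
4. *the weighted sum of $r(\sigma)$ is at most $4B$.*

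Make the center of each selected ball $b$ a helper with radius $r_b+\Delta$. If it already is a helper, keep the larger radius. It is the server of the pairs that use $b$.

If the weights $\lambda'$ of $X$ sum to $w_X$, the final distribution of $X$ is $\lambda'+(1-w_X)\bar\lambda$. The loads caused by tame pairs only decrease, and each helper receives at most $\epsilon u_i$ more. This proves (a).

By (3) and Lemma 5,
$$\sum_X\mathbb E|\sigma|=\sum_Xm_X-G\le\sum_Xx(\mathcal B_X)\le k-qg .$$
The last inequality holds because the sets $\mathcal B_X$ are disjoint and their centers avoid the groups. By (1), $\sum_X\mathbb E\,r(\sigma)\le4B+B/(1-2\epsilon)\le6B$. This proves (b).

The helpers from Lemma 4 have total radius $O(B/\epsilon^4)$, and those from Lemma 5 have total radius $O(B/\epsilon^3)$. Neither bound involves $\Gamma$, and every radius is at least $\Delta$. This proves (c). ∎

### 3.4 Proof of Lemma 4

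We drop the tildes in this subsection.

**Claim 1.** *Given a $(\mu,\gamma)$-cover with $\mu\ge1$, we can buy balls of expected total radius at most $132\,c(x)$ and serve part of the demand with loads at most $30\mu\gamma u_i$. The remaining demand has a $(4\mu,\gamma/8)$-cover of expected cost at most $c(x)/2$.*

The lemma follows by applying the claim until no demand remains. The product $\mu\gamma$ halves at every stage, so the loads sum to at most $60\gamma u_i$. The expected total radius is at most $264\,c(x)$. A facility bought more than once keeps its largest radius.

While demand remains, the current cover costs at least the smallest radius $r_{\min}$. The probability that demand remains after $t$ stages is thus at most $2^{-t}c(x)/r_{\min}$. We repeat the whole procedure until the total radius is at most $528\,c(x)$, which takes at most two attempts in expectation.

*Proof of Claim 1.* Define prices
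$$p_b=\frac{r_b}{\gamma u_b},\qquad p_j=4\sum_b y_{bj}\,p_b .$$
The load constraints give $\sum_j a_jp_j\le4c(x)$. For $b=(i,r)$, let
$$N(b)=\{j: d(i,j)\le3r,\ p_j\ge p_b\}.$$
*Buying* $b$ means opening $i$ with radius $3r$.

**Step 1.** Scan the balls by decreasing radius, skipping those marked dead. If the unserved demand in $N(b)$ is at least $\gamma u_b/8$, buy $b$ and serve exactly that amount from $N(b)$. Then mark $b$ and all smaller balls at its center *dead*.

A purchase costs $3r_b=24\,p_b\cdot\gamma u_b/8$, which is at most 24 times the total price of the demand it serves. So this step costs at most $96\,c(x)$ and gives loads at most $\gamma u_i/8$. Afterwards,
$$\text{every ball } b \text{ that is not dead has unserved demand less than }\gamma u_b/8\text{ in }N(b). \tag{4}$$

**Step 2.** If a point has share at least $1/4$ on dead balls, assign its remaining demand to their centers in proportion to $y$. Each dead ball lies in a bought ball with the same center. The added load is at most $4\mu\gamma u_i$.

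**Step 3.** By Markov's inequality, a point $j$ has share at most $1/4$ on balls with $p_b>p_j$. So each remaining point has share at least $1/2$ on balls that are not dead and satisfy $p_b\le p_j$. Order these balls by radius. The first $1/4$ unit of share is the *lower part* of $j$, and the last $1/4$ unit is its *upper part*. One ball may contribute to both.

Sample each ball that is not dead independently with probability $\min\{1,12x_b\}$. A facility is *congested* if more than $1+192\mu$ of its balls are sampled. Buy every sampled ball $b$ whose center is not congested, and let it serve all remaining demand in $N(b)$.

The expected cost of this step is at most $36\,c(x)$. By (4), the added load is at most $(1+192\mu)\gamma u_i/8\le25\mu\gamma u_i$. The three steps together satisfy the stated bounds on cost and load.

**The new cover.** A ball *survives* if it lies in the lower part of a point that is still unserved. Put $x'_b=4x_b$ for surviving balls and $x'_b=0$ for the others. For each unserved point $j$, let $y'_{bj}$ be four times the contribution of $b$ to the lower part of $j$.

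Then $\sum_b y'_{bj}=1$ and $y'_{bj}\le x'_b$, and each facility has mass at most $4\mu$. Every point with $y'_{bj}>0$ lies in $N(b)$. Hence (4) bounds the weighted load of $b$ by $(\gamma/8)u_bx'_b$, and we have a $(4\mu,\gamma/8)$-cover.

It remains to show that a ball $b$ survives with probability at most $1/8$. Among the points that have $b$ in their lower part before the sampling, let $j$ have the least price.

Suppose that a ball $b'$ in the upper part of $j$ is bought in Step 3. Then $r_{b'}\ge r_b$. Any point $j'$ with $b$ in its lower part is within $r_{b'}+2r_b\le3r_{b'}$ of the center of $b'$, and satisfies $p_{j'}\ge p_j\ge p_{b'}$. All such points lie in $N(b')$ and are served, so $b$ does not survive.

The balls in the upper part of $j$ have mass at least $1/4$. The probability that none is sampled is at most $e^{-3}<1/16$. Otherwise, condition on the first sampled one in a fixed order. The expected number of other sampled balls at its center is at most $12\mu$, so that center is congested with probability at most $1/16$.

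Thus $b$ survives with probability at most $1/8$, and $\mathbb E\,c(x')\le c(x)/2$. ∎

### 3.5 Proof of Lemma 5

If $G=0$, select nothing. Otherwise, call a wild pair $(\sigma,b)$ of $X$ *good* if its gain is positive and is at least both
$$\frac{G_X}{4\epsilon}\qquad\text{and}\qquad\frac{r(\sigma)\,G}{4B}.$$
The wild pairs of $X$ have probability at most $\epsilon$, so the pairs that fail the first bound contribute at most $G/4$ to $G$. By (1), the same holds for those that fail the second bound. The good pairs therefore contribute at least $G/2$.

Start with $\lambda'=0$. A supercluster is *full* once its $\lambda'$-weights sum to at least $1/2$. For a rare ball $b$ with $x_b>0$, let $h_b$ be $1/x_b$ times the $\lambda$-weighted gain of the good pairs that use $b$ and belong to superclusters that are not full. The values $h_b$ never increase. Call $b$ *profitable* if $h_b\ge r_bG/(4B)$.

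Repeat the following step. Among the profitable balls whose centers have not been selected, select one, $b$, with the largest $h_b$. Give each pair counted in $h_b$ the weight
$$\lambda'(\sigma,b)=\epsilon\,\lambda(\sigma,b)/x_b .$$
This adds gain $\epsilon h_b$. Stop when the total gain reaches $G$, scaling down the last step so that it equals $G$.

By (2), a step adds weight at most $\epsilon$ to each supercluster and puts load at most $\epsilon u_b$ on $b$. This gives the first two properties. The fourth follows from the second bound on good pairs. A profitable ball has radius at most $4B/(\epsilon G)$ times the gain it adds. So the selected balls other than the last have total radius at most $4B/\epsilon$, and the last has radius at most $B$.

For the third property, suppose that the procedure runs out of balls with total gain $A<G$. We split the contribution of the good pairs into three parts.

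- A full supercluster $X$ has collected gain at least $G_X/(8\epsilon)$. The pairs in full superclusters therefore contribute at most $8\epsilon A$.
- The balls that are now unprofitable contribute $\sum_b x_bh_b\le G/4$.
- A ball that is still profitable has a selected center $i$. It was also profitable when $i$ was selected, so its current value is at most the value of the ball selected then. The rare balls at $i$ have mass less than $\epsilon^2$. Summing over the selected centers, these balls contribute at most $\epsilon^2\cdot A/\epsilon=\epsilon A$.

Hence $G/2\le G/4+9\epsilon A$. This is impossible, since $A<G$ and $\epsilon\le1/100$. ∎

## 4 The Algorithm for Matroid Sum-of-Radii Clustering

Let $\mathcal P$ be a partition of the points. We again call its parts superclusters. A subfamily of $\mathcal P$ is *representable* if one can choose a point from each of its members so that the chosen points are independent. We use the following consequence of the theorems of Rado and Edmonds (see [20]).

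**Proposition 1.** *The representable subfamilies are the independent sets of a matroid on $\mathcal P$. A largest one, with its representatives, can be found in polynomial time by matroid intersection.*

The *deficiency* of $\mathcal P$ is $|\mathcal P|$ minus the size of a largest representable subfamily. *Merging along a ball* replaces all superclusters that meet the ball by their union. There are at most $n^2$ relevant balls.

> **The Algorithm.**
>
> **1.** Ignore the matroid, and compute a partition $\mathcal P$ into at most $k$ clusters with the 3.504-approximation of [7].
>
> **2.** While the deficiency is positive, consider the balls along which merging decreases it. Merge along one that minimizes the ratio of its radius to the decrease.
>
> **3.** Choose independent representatives of all superclusters. Give each representative the diameter of its supercluster as its radius.

**Lemma 6.** *If the deficiency is $D>0$, then merging along some ball of radius $r$ decreases it by some $a\ge1$ with $r/a\le\mathrm{OPT}/D$.*

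**Lemma 7.** *A Set Cover instance of total size $N$ can be transformed in polynomial time into an instance with a partition matroid, at most $N$ points and two nonzero distances. The two instances have the same optimum, and every clustering yields a set cover whose size is at most the cost of the clustering.*

*Proof of Theorem 2.* After Step 1, the diameters of the superclusters sum to at most $8\,\mathrm{OPT}$. Merging along a ball of radius $r$ increases this sum by at most $2r$. Indeed, two points of the union are joined by a chain through at most two old superclusters and the ball.

By Lemma 6, a step that lowers the deficiency from $D$ to $D-a$ uses radius at most
$$\frac aD\,\mathrm{OPT}\le\Big(\frac1D+\dots+\frac1{D-a+1}\Big)\mathrm{OPT}.$$
The initial deficiency is at most $k$, so these radii sum to at most $(1+\ln k)\,\mathrm{OPT}$. The output costs at most $(2\ln k+10)\,\mathrm{OPT}$.

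For the lower bound, there is a constant $c>0$ such that approximating Set Cover within $c\log N$ is NP-hard, where $N$ is the size of the instance [10]. The instance of Lemma 7 has rank $k\le N$, and the claim follows. ∎

### 4.1 Proof of Lemma 6

Fix an optimal solution, and call a supercluster a *home* if it contains an optimal center. The homes are representable, by one optimal center each. By Proposition 1, they extend to a largest representable subfamily $\mathcal R$. Fix representatives for $\mathcal R$. Exactly $D$ superclusters lie outside $\mathcal R$, and none of them is a home.

Suppose that the $i$-th optimal ball has radius $r_i$ and meets $a_i$ of these $D$ superclusters. The optimal balls cover every point, so $\sum_i a_i\ge D$.

The $i$-th ball also meets the home of its own center. After merging along this ball, the new supercluster can use the representative of that home. All untouched members of $\mathcal R$ keep their representatives. The deficiency therefore decreases by at least $a_i$.

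Since $\sum_i r_i=\mathrm{OPT}$, some $i$ has $a_i\ge1$ and $r_i/a_i\le\mathrm{OPT}/D$. ∎

### 4.2 Proof of Lemma 7

Let $\mathcal S$ be the family of sets, and let $N=\sum_{S\in\mathcal S}(1+|S|)$. For each $S$, create a *block* consisting of a point $h_S$ and a point $(e,S)$ for every $e\in S$. Distinct points in the same block are at distance 1. Points in different blocks are at distance $|\mathcal S|+1$.

Each $h_S$ forms its own class with quota 1. If an element $e$ lies in $f_e$ sets, then the $f_e$ points $(e,S)$ form a class with quota $f_e-1$. A set of centers is independent if it exceeds no quota.

Given a set cover, open $h_S$ with radius 1 for every $S$ in the cover. In every other block, open all points with radius 0. For each element $e$, at least one point $(e,S)$ stays closed, so the centers are independent. The cost equals the size of the cover.

Conversely, consider a feasible clustering. If its cost exceeds $|\mathcal S|$, return all of $\mathcal S$. Otherwise no ball meets two blocks, and we return the sets whose blocks contain a center of radius at least 1. Their number is at most the cost. For each element $e$, some point $(e,S)$ is not a center. It must be covered by a ball of radius at least 1 in its own block, so $S$ is returned. ∎

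Centers of radius 0 are free. The lower bound therefore also applies to the fair variant of [8], in which each quota must be met exactly.

## 5 Conclusion and Open Questions

The two constraints introduced in [15] behave differently in polynomial time. A matroid on the centers forces a logarithmic factor, which greedy merging attains. Arbitrary capacities permit a constant factor once loads of $\lceil(1+\epsilon)u_i\rceil$ are allowed.

The main open question is whether the overload can be removed while keeping $k$ centers. We use it to save centers in the groups, to condition on tame pairs, and to let helpers keep another role, so the present proof does not give this. We have not optimized the dependence on $\epsilon$. It would also be interesting to make the exponent of the running time independent of $\epsilon$.
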